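# Multifractal spectrum and higher cumulants of the Bragg glass at two loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the non-Gaussian statistics of a scalar periodic elastic medium in quenched disorder one order beyond the known result in $d=4-\varepsilon$. By splitting the energy landscape at the ground state and counting its droplets, we derive the generating function of the displacement to two loops, without replicas. This gives the amplitude $\mathcal A_n$ of every even cumulant to order $\varepsilon^{n+1}$. For instance,

$$\mathcal A_4=-\frac{\varepsilon^4}{864}\Big\{20\zeta(5)+\varepsilon\Big[\tfrac{10}{3}\zeta(5)+25\zeta(6)-14\zeta(3)^2-147\zeta(7)\Big]+O(\varepsilon^2)\Big\}.$$

We also obtain the next correction to the multifractal dimension $x_q$, summed to all orders in $q\varepsilon$. It has poles at $q\varepsilon/3=\pm8/9$, inside the disk where the one-loop series converges. It is regular for imaginary $q$, where it corrects the exponent of translational correlations.

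---

*Introduction:* Charge-density waves [1] and vortex lattices [2] are elastic crystals pinned by impurities. In the absence of dislocations they form a Bragg glass [3,4]. The displacement $u(\mathbf r)$ then wanders logarithmically, and the translational correlation function probed in diffraction [5] decays as a power law, $\overline{e^{iK[u(\mathbf r)-u(0)]}}\sim r^{-\eta_K}$. We consider a scalar displacement with period one, at zero temperature, in dimension $d=4-\varepsilon$. Its fluctuations are described by amplitudes $\mathcal A_n$ ($n$ even) and multifractal dimensions $x_q$:

$$\overline{[u(\mathbf r)-u(0)]^n}^{\,c}\simeq\mathcal A_n\ln\frac ra,\qquad \overline{e^{qu(\mathbf r)}}\sim\Big(\frac aL\Big)^{x_q}.\tag{1}$$

Here $a$ is a short-distance cutoff and $L$ the system size.

The variance is well understood. The functional renormalization group (FRG) [6] gives $\mathcal A_2=\varepsilon/18+\varepsilon^2/108+\dots$ [7], and the next order is known as well [8]. For $n\ge4$, Fedorenko, Le Doussal and Wiese [9] summed the one-loop diagrams into a functional determinant and found

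$$\mathcal A_n=-\frac{\Gamma(n-\frac12)\,\zeta_{2n-3}}{\sqrt\pi}\Big(\frac\varepsilon3\Big)^n\,[1+O(\varepsilon)],\tag{2}$$

where $\zeta_k:=\zeta(k)$. A counterpart near the glass transition in $d=2$ is given in [10]. To our knowledge no correction to (2) has been computed.

Two findings of [9] call for this correction. At $\varepsilon=1$ the non-Gaussian term raises $\eta_{2\pi}$ by almost half its Gaussian value, with no estimate of the error. Also, the one-loop $x_q$ ceases to be concave near $|q|=3/\varepsilon$. The obstacle is that the renormalized disorder has a cusp, which makes replica diagrams ambiguous at two loops [7].

In this letter we obtain the $O(\varepsilon)$ term in (2) for all $n$. Equivalently, we compute the function $F_1$ in

$$x_q=-\tfrac14\mathcal A_2q^2+F(s)+\varepsilon F_1(s)+\dots,\qquad s=\frac{\varepsilon q}{3},\tag{3}$$

where $F$ is the function found in [9]. The omitted terms are $O(\varepsilon^2)$ at each order in $s$. The results are eqs. (26) and (33).

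We avoid replicas by working directly with the ground state. The ingredients are the Kac–Rice formula, applied to pinned manifolds in [11]; a splitting of the landscape at its minimum, as in Groeneboom's solution for a single particle [12]; and the relation between droplets and shocks [13]. The diagrams are evaluated in radial coordinates at fixed $q\varepsilon$, as is done for operators of large charge [14].

*The model:* We begin on a finite lattice, with energy

$$\mathcal H[u]=\tfrac12\,u\cdot Mu+\sum_xV_x(u_x),\qquad M=-\nabla^2+m^2.\tag{4}$$

The mass sets the size $L\sim1/m$. Until we take the continuum limit, we use only that $M$ is symmetric and positive definite, with non-positive off-diagonal entries. The pinning forces $\xi_x(u)=-V_x'(u)$ are centered, Gaussian and independent on different sites. Their correlator $\overline{\xi_x(u)\xi_x(u')}=\Delta_0(u-u')$ has period one. With $u$ the ground state, we study

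$$\mathcal G[\lambda]=\overline{e^{\lambda\cdot u}},\qquad U:=M^{-1}\lambda .$$

*FRG basics:* The FRG flow preserves the family of correlators

$$\Delta(u)=\Delta(0)-\sigma|u|+\frac g2u^2\quad(|u|\le1),\qquad \Delta(0)=\frac\sigma6,\quad g=2\sigma,\tag{5}$$

and the periodic fixed point belongs to it [7,8]. We therefore choose $\Delta_0$ in this family, with parameters $\sigma_0$ and $g_0$. We keep the symbol $g$ because it counts loops.

The renormalized $\Delta(0)$ is the variance of $m^2\int_xu$ per unit volume. With $I_1=\int_p(p^2+m^2)^{-2}$, the coupling $\tilde\sigma=\varepsilon I_1\sigma$ flows to [7]

$$\tilde\sigma^*=\frac\varepsilon6+\frac{\varepsilon^2}9+O(\varepsilon^3).\tag{6}$$

As in [7–9], we take this fixed point to govern large scales. What follows is a perturbative derivation in that framework. It makes no claim of convergence at finite $\varepsilon$.

*Two-loop formula:* In this section all couplings are bare, and we drop their index. We round the cusp over a width $v_0$, which is then sent to zero. There are four steps.

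(i) *Moving the origin to the ground state.* A configuration $u$ is the ground state if and only if $Mu=\xi(u)$ and $E(v):=\mathcal H[u+v]-\mathcal H[u]\ge0$ for all $v$. Given the first condition,

$$E(v)=W(v)-\sum_x\int_0^{v_x}b_x(v')\,dv',\tag{7}$$

with $W(v)=\frac12v\cdot Mv$ and $b_x(v)=\xi_x(u_x+v)-\xi_x(u_x)$.

By the Kac–Rice formula, the probability density of $u$ is $\overline{\delta(Mu-\xi(u))\,\Theta}$, where $\Theta=\det[\partial\partial E(0)]\,\mathbb 1_{E\ge0}$. The disorder is stationary, so we may put $u=0$ in its argument. Integrating over $u$ then gives $\mathcal G=\overline{e^{U\cdot\xi(0)}\Theta}/\det M$.

The exponential shifts the mean of $\xi_x(v)$ by $U_x\Delta(v)$. Write $\Phi[W]$ for $\overline\Theta$ when the deterministic part of (7) is $W$. Then

$$\mathcal G[\lambda]=e^{\frac12\Delta(0)\,U\cdot U}\,\frac{\Phi[W_U]}{\det M},\qquad W_U=\tfrac12v\cdot Mv+\sum_xU_x\Big(\frac\sigma2v_x|v_x|-\frac g6v_x^3\Big).\tag{8}$$

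For $|v|,|v'|<\frac12$ the increments have covariance

$$\overline{b_x(v)b_x(v')}=\sigma\big(|v|+|v'|-|v-v'|\big)-g\,vv'.\tag{9}$$

After the rescaling $v\to\sigma v$, the problem depends only on $\sigma U$ and $g$. The restriction $|v|<\frac12$ moves to $1/(2\sigma)$ and is invisible in perturbation theory. We can thus expand $\Phi$ in $g$ at fixed $\sigma U$. Order $g^0$ is one loop and order $g^1$ is two loops.

(ii) *Splitting the landscape.* Let $\vee$ and $\wedge$ denote the site-wise maximum and minimum. Since $M_{xy}\le0$ for $x\ne y$, and all other terms are on-site, the energy is submodular [15]:

$$E(v)+E(v')\ge E(v\vee v')+E(v\wedge v').\tag{10}$$

Take $v'=0$. Then $E\ge0$ holds everywhere as soon as it holds on the two orthants $v\ge0$ and $v\le0$.

Without the last term of (9), $b_x$ is a two-sided Brownian motion, whose halves are independent. The rounding couples the halves, and determines the Hessian $\sim\sqrt{\sigma/v_0}$ in $\Theta$. Both effects are confined to $|v_x|\lesssim v_0$, where $W\sim v^2$ is negligible against the random energy $\sim|v|^{3/2}$. As $v_0\to0$ they therefore give a factor independent of $W$. Absorbing this factor, we have

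$$\Phi[W]=\phi[W_+]\,\phi[W_-],\qquad W_\pm(v):=W(\pm v),\quad v\ge0 .\tag{11}$$

The normalization $\mathcal G[0]=1$ now fixes $\phi$ for every admissible quadratic form:

$$\phi\big[\tfrac12v\cdot Mv\big]=\sqrt{\det M}.\tag{12}$$

The two halves of (8) are

$$W_{U,\pm}=\tfrac12v\cdot(M\pm\sigma U)v\mp\frac g6\sum_xU_xv_x^3 .\tag{13}$$

At $g=0$, eqs. (11)–(13) reproduce the determinant formula of [9].

(iii) *Droplets.* We need the response of $\phi$ to the cubic term in (13). Given that the origin is the lowest state, let $\nu(dS)\,dE$ be the probability of a second minimum at $S\ge0$ with energy in $(0,dE)$. We call such a minimum a droplet.

Add to $W$ a small $\delta W$ that vanishes at the origin together with its gradient. To first order, the indicator in $\Theta$ changes only in samples with a second minimum whose energy lies between $0$ and $-\delta W(S)$. The relative change of the Hessian vanishes with $v_0$. Hence

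$$\delta\ln\phi=\int\nu(dS)\,\delta W(S).\tag{14}$$

Let $\nu_M$ be the measure for $W=\frac12v\cdot Mv$, and let $G=M^{-1}$. Applying (14) to (12) gives

$$\int\nu_M(dS)\,S_xS_y=G_{xy}.\tag{15}$$

To find the third moment, note that a droplet satisfies $b_x(S_x)=(MS)_x$ and $E(S)=0$. By (10) with $v'=S$, positivity of $E$ for $v\ge0$ splits into two conditions: positivity in the box $0\le v\le S$, and positivity for $v\ge S$.

The second condition is the original one-sided problem, restarted at $S$ with the same $M$ and fresh Brownian increments. Its weight $\phi$ cancels the one by which $\nu_M$ is normalized. So $\nu_M$ involves the paths $b_x$ only on the intervals $[0,S_x]$.

Adding $\mu_x$ to $M_{xx}$ is the same as giving $b_x$ a drift $-\mu_x$. Since $\overline{b_x(v)^2}=2\sigma v$, Girsanov's formula gives

$$\nu_{M+\mu}(dS)=\nu_M(dS)\,\exp\Big(-\sum_z\Big[\frac{\mu_z(MS)_z}{2\sigma}+\frac{\mu_z^2S_z}{4\sigma}\Big]\Big).\tag{16}$$

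Insert this in (15) and expand to first order in $\mu_z$. The result is $\int\nu_M\,S_xS_y(MS)_z=2\sigma G_{xz}G_{yz}$, and therefore

$$\int\nu_M(dS)\,S_x^3=2\sigma\sum_yG_{xy}^3 .\tag{17}$$

Eqs. (15) and (17) agree with the shock moments of the Brownian force model [16].

(iv) *First order in $g$.* Define

$$G^\pm=(M\pm\sigma U)^{-1},\qquad T_x=G^+_{xx}-G^-_{xx}.$$

The cubic terms in (13) are given by (14) and (17). The last term of (9) is the covariance of a random mass $\mu_x$ with variance $-g$. It therefore acts on $\Phi$ as $-\frac g2\sum_x\partial^2_{\mu_x}$. From (11) and (12),

$$\frac{\partial_{\mu_x}^2\Phi}{\Phi}=\tfrac14\big(G^+_{xx}+G^-_{xx}\big)^2-\tfrac12\big[(G^+_{xx})^2+(G^-_{xx})^2\big]=-\tfrac14T_x^2 .$$

Collecting terms and passing to the continuum, we obtain

$$\boxed{\begin{aligned}\ln\mathcal G={}&\frac{\Delta(0)}2\int_xU_x^2+\frac12\sum_\pm\ln\frac{\det(M\pm\sigma U)}{\det M}\\&+\frac g8\int_xT_x^2-\frac g3\int_{x,y}\sigma U_x\big[(G^+_{xy})^3-(G^-_{xy})^3\big]+O(g^2).\end{aligned}}\tag{18}$$

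The two new terms are a figure-eight and a sunset diagram, both with dressed propagators.

As a test, expand (18) to second order in a uniform $U$. Restoring the index on bare couplings, we find

$$\Delta(0)=\frac{\sigma_0}6-\sigma_0^2I_1+g_0\sigma_0^2\,(I_1^2+4I_A).\tag{19}$$

Here $I_A=\int_yG_{0y}^2(G*G)_{0y}=[\frac12+\frac\varepsilon4+O(\varepsilon^2)]I_1^2$, by eq. (3.6) of [7]. With (5), this reads

$$\sigma=\sigma_0-6\sigma_0^2I_1+(36+12\varepsilon)\sigma_0^3I_1^2 .$$

It follows that $-m\partial_m\tilde\sigma=\varepsilon\tilde\sigma-6\tilde\sigma^2+24\tilde\sigma^3$, whose zero is (6). Thus (18) recovers the known two-loop flow, with no rule for ambiguous diagrams put in by hand.

*Evaluation of the diagrams:* To obtain $x_q$ we take a point source of strength $q$ at the origin. For $a\ll r=|x|\ll L$ the mass can be dropped. Then $U=qC$, with $C(x)=r^{2-d}/[(d-2)S_d]$ and $S_d$ the area of the unit sphere. We need the contribution to $\ln\mathcal G$ per unit $\ln r$, which is $-x_q$. Terms of order $U^2$ affect only $\mathcal A_2$, and we set them aside.

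We first remove the poles. Define

$$I(r)=\int_{|y|<r}C(y)^2=\frac{N_d\,r^\varepsilon}{\varepsilon},\qquad N_d=\frac1{(d-2)^2S_d},$$

and fix a length $\ell$ by $I(\ell)=I_1$. Write $G^\pm=C+D^\pm$. Poles arise only from bubbles $C(x-y)^2$, in two places:

- The part of $T_x$ linear in $U$ contains $-2\sigma U_xI(r)$.
- The term $3C^2D^\pm$ in $\int_y(G^\pm_{xy})^3$ contains $3I(r)D^\pm_{xx}$.

Together they contribute $-(\frac12+1)\,g\int_xI(r)\,\sigma U_xT_x$ to (18).

A variation $\delta\sigma$ changes the one-loop term by $\frac12\int_x\delta\sigma\,U_xT_x$. The poles thus amount to $\delta\sigma=-3g\sigma I(r)$. They combine with $\sigma_0=\sigma(1+3gI_1)$ into the finite coupling $\sigma(r)=\sigma\{1-3g[I(r)-I_1]\}$. This cancellation, which takes place at every order in $U$, is a second test of (18).

The potential in the determinant now obeys

$$r^2\sigma(r)U(r)=(d-2)\,\tilde\sigma q\,(r/\ell)^\varepsilon\,[1-6\tilde\sigma\ln(r/\ell)] .$$

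At the fixed point the dependence on $r$ cancels to this order. The potential becomes $s_*/r^2$, with

$$s_*=(d-2)\,\tilde\sigma^*q=s\Big(1+\frac\varepsilon6+O(\varepsilon^2)\Big).\tag{20}$$

The one-loop term must be evaluated to first order in $\varepsilon$. The partial wave $l=j-1$ grows as $r^{1/2+\sqrt{(j-\varepsilon/2)^2\pm s_*}}$. By the Gel'fand–Yaglom method, as used in [9], the determinants contribute

$$-x_q\Big|_{\rm det}=\sum_{j\ge1}n_j\Big\{\sqrt{(j-\varepsilon/2)^2+s_*}\Big\}.\tag{21}$$

From here on, braces mean that only the even powers $s^n$ with $n\ge4$ are kept. The degeneracy is

$$n_j=\frac{(2j-\varepsilon)\,\Gamma(j+1-\varepsilon)}{\Gamma(3-\varepsilon)\,\Gamma(j)}=j^2\Big[1+\varepsilon\Big(\frac32-H_j-\frac1{2j}\Big)+O(\varepsilon^2)\Big],$$

where $H_j=\sum_{i\le j}1/i$.

The subtracted two-loop terms are finite. We can evaluate them in $d=4$, with $N_4=1/(8\pi^2)$ and $gN_4=\varepsilon/3$. Let $\tau=\ln(|y|/|x|)$, and let $\theta$ be the angle between $x$ and $y$. In the potential $s/r^2$ the propagator is $\gamma_s/(4\pi^2|x||y|)$, with

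$$\gamma_s=\sum_{j\ge1}\frac j{\omega_j}\,e^{-\omega_j|\tau|}\chi_j(\theta),\qquad \omega_j=\sqrt{j^2+s},\qquad\chi_j=\frac{\sin j\theta}{\sin\theta}.\tag{22}$$

Brackets will denote averages over $S^3$, on which the $\chi_j$ are orthonormal. The triple average $\langle\chi_{j_1}\chi_{j_2}\chi_{j_3}\rangle$ equals one if $j_1+j_2+j_3$ is odd and the strict triangle inequalities hold, and vanishes otherwise. We write $\sum_\triangle$ for the sum over such triples. From $\gamma_0=1/(2\cosh\tau-2\cos\theta)$ one also has

$$\langle\gamma_0^2\chi_j\rangle=\frac{j\,e^{-j|\tau|}}{2\sinh|\tau|}.$$

Subtracting $I(r)$ from a bubble means removing the ball $|y-x|<\rho r$ and adding $N_4\ln\rho$ times the remaining integrand at $y=x$, with $\rho\to0$. It is easier to remove the slab $|\tau|<\tau_0$. The mean of $\ln|\cos\theta|$ on $S^3$ is $-\ln2-\frac12$, so the two prescriptions agree if $\ln\rho=\ln(2\tau_0)+\frac12$.

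For the simple bubble, $\int_{|\tau|>\tau_0}\langle\gamma_0^2\rangle\,d\tau\to-\ln(2\tau_0)$. Hence

$$\int_yC(x-y)^2U_y=U_x\,[I(r)+N_4/2].$$

This gives a third test. The $U^2$ terms of (18) become $\mathcal A_2=\tilde\sigma^*/3-\tilde\sigma^{*2}=\varepsilon/18+\varepsilon^2/108$, in agreement with [7].

The subtracted $T_x$ is therefore $N_4\,t(s)/r^2$, with

$$t(s)=-s+2\sum_{j\ge1}j^2\Big[\frac1{\sqrt{j^2+s}}-\frac1{\sqrt{j^2-s}}+\frac s{j^3}\Big].\tag{23}$$

The figure-eight contributes $\frac g8\,2\pi^2N_4^2\,t^2=\varepsilon t^2/96$ to $-x_q$.

For the sunset, (22) gives $\int_y(G^+_{xy})^3=\Sigma(s)/(32\pi^4r^2)$, where

$$\Sigma(s)=\int_{-\infty}^\infty d\tau\,e^\tau\langle\gamma_s^3\rangle .$$

Its contribution to $-x_q$ is $-\frac{\varepsilon s}{18}[\Sigma(s)-\Sigma(-s)]$. We drop the orders $s^0$ and $s^1$ in $\Sigma$, which do not enter the higher cumulants.

Split $\gamma_s^3$ into $3\gamma_0^2\gamma_s-2\gamma_0^3$ and a remainder. Only the first part contains a bubble. It involves the subtracted integral

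$$B(p)=\lim_{\tau_0\to0}\Big[\int_{\tau_0}^\infty\!d\tau\,e^{-p\tau}\coth\tau+\ln(2\tau_0)+\tfrac12\Big]=\tfrac12-\gamma_E-\psi\Big(\frac p2\Big)-\frac1p .$$

For the remainder, give the three lines separate parameters $s_i$. With $\omega_{(i)}=\sqrt{j_i^2+s_i}$ and $\Omega=\sum_i\omega_{(i)}$, the integral over $\tau$ yields

$$\Lambda(s_1,s_2,s_3)=\frac{j_1j_2j_3}{\omega_{(1)}\omega_{(2)}\omega_{(3)}}\Big(\frac1{\Omega-1}+\frac1{\Omega+1}\Big).\tag{24}$$

Altogether,

$$\begin{aligned}\Sigma(s)={}&3\sum_{j\ge1}\Big[\frac{j^2}{\omega_j}B(j+\omega_j)\Big]_{\ge2}\\&+\sum_\triangle\big[\Lambda(s,s,s)-\Lambda(s,0,0)-\Lambda(0,s,0)-\Lambda(0,0,s)+2\Lambda(0,0,0)\big].\end{aligned}\tag{25}$$

The subscript $\ge2$ removes the orders $s^0$ and $s^1$. Both sums converge absolutely.

Adding the three contributions gives (3). The leading term is $F(s)=-\sum_j\{j^2\omega_j\}$, as in [9], and the correction is

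$$\boxed{\begin{aligned}F_1(s)={}&\frac s6F'(s)+\sum_{j\ge1}\Big\{\frac{j^3}{2\omega_j}-\Big(\frac32-H_j-\frac1{2j}\Big)j^2\omega_j\Big\}\\&-\frac{t(s)^2-s^2}{96}+\frac s{18}\big[\Sigma(s)-\Sigma(-s)\big].\end{aligned}}\tag{26}$$

*Analysis of the result:* The one-loop function $F$ is analytic for $|s|<1$, but $F_1$ is not. The triple $j_1=j_2=j_3=1$ in (25) contains

$$\Lambda(s,s,s)=\frac6{(1+s)(8+9s)} .$$

All other terms of (26) are analytic in the unit disk. Hence $F_1$ has radius of convergence $8/9$, with simple poles on the real axis:

$$F_1(s)\simeq-\frac1{3\,(1-9|s|/8)},\qquad s\to\pm\frac89 .\tag{27}$$

The origin of the poles can be read from (17). On the side of the ground state where the potential is attractive, $G_{xy}\sim|y|^{-1-\sqrt{1-|s|}}$ at large $|y|$. The third moment of the droplet size then diverges with $L$ once $\sqrt{1-|s|}\le1/3$.

The loss of concavity noticed in [9] occurs for $1-|s|\lesssim\varepsilon^{2/3}$. For small $\varepsilon$ this lies beyond the poles, where the expansion (3) has already broken down. As the poles are approached from inside, $F_1''\to-\infty$, which is the sign that concavity allows.

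Higher orders probe higher droplet moments and may be singular at smaller real $|s|$. We therefore make no claim that the remainder in (3) is uniform on the real axis. For imaginary $s$ one has $\mathrm{Re}\,\omega_j\ge j$, and $F_1$ has no singularity.

*Calculation of 2-point correlations:* We now relate $x_q$ to the cumulants in (1). Take two sources and expand (18) in $U$. Every vertex is then joined to one of the sources, except for a single vertex in each two-loop diagram. That vertex lies on every loop of the diagram.

Let a set of vertices approach one source, at distance $\rho$. Suppose that it spans $c$ connected components and $l$ loops, and that $e$ of its vertices are not joined to this source. In $d=4$ this region scales as $\rho^{2(c-l+e)}$.

The exponent is positive unless the set is the whole diagram and all source lines end on that source. In that case it is zero. So the terms in $\ln a$ are exactly those of the isolated sources. Applied to the complement of a set of vertices sent to infinity, the same count shows that $\ln L$ arises only when all vertices go there together. That region sees only the total charge.

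For two opposite charges the result is thus finite as $L\to\infty$, and at the fixed point it depends only on $r/a$. Order by order in $q$,

$$\ln\overline{e^{q[u(\mathbf r)-u(0)]}}\simeq-2x_q\ln\frac ra,\qquad \mathcal A_n=-2\,\partial_q^nx_q\big|_{q=0}.\tag{28}$$

This extends to two loops a relation obtained in [9] at one loop.

It remains to expand (26) in $s$. Define $w_1=1$ and $w_k=\binom{2k}k\zeta_{2k-1}$ for $k\ge3$. Then (23) reads $t=-\sum_{k\ \rm odd}4^{1-k}w_ks^k$.

In (21), the coefficient of $s_*^n$ is $\binom{1/2}n\sum_jn_j(j-\varepsilon/2)^{1-2n}$. For even $n$ we have $\binom{1/2}n=-\frac2n4^{-n}\binom{2n-2}{n-1}$. Euler's formula for $\sum_jH_jj^{-p}$ gives

$$\sum_jn_j\Big(j-\frac\varepsilon2\Big)^{1-2n}=\Big(1+\frac{3\varepsilon}2\Big)\zeta_{2n-3}+\varepsilon Y_n+O(\varepsilon^2),\qquad Y_n=\frac12\sum_{k=2}^{2n-4}\zeta_k\zeta_{2n-2-k}-\frac12\zeta_{2n-2}.\tag{29}$$

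For the sunset we use, for $\tau>0$,

$$\frac j{\omega_j}e^{-\omega_j\tau}=e^{-j\tau}\sum_{k\ge0}\Big(-\frac s4\Big)^k\sum_{i=0}^k\binom{2k-i}k\frac{(2\tau)^i}{i!\,j^{2k-i}} .$$

This gives $\Sigma=\frac12\sum_{k\ge2}(-s/4)^k\sum_{k_1+k_2+k_3=k}P_{k_1k_2k_3}$, where $k_\alpha\ge0$ counts the insertions on line $\alpha$. If at most one $k_\alpha$ vanishes,

$$P_{k_1k_2k_3}=\sum_\triangle\ \sum_{0\le i_\alpha\le k_\alpha}i!\,\Big[\Big(\frac2{J-1}\Big)^{i+1}+\Big(\frac2{J+1}\Big)^{i+1}\Big]\prod_{\alpha=1}^3\frac{\binom{2k_\alpha-i_\alpha}{k_\alpha}}{i_\alpha!\;j_\alpha^{2k_\alpha-i_\alpha}},\tag{30}$$

with $i=\sum_\alpha i_\alpha$ and $J=\sum_\alpha j_\alpha$. These convergent sums are the Feynman periods called $G(k_1,k_2,k_3)$ by Broadhurst and Kreimer [17].

If two indices vanish, the first sum in (25) applies instead:

$$P_{k00}=2\sum_{i=0}^k\binom{2k-i}k\sum_{j\ge1}\frac{z_{i+1}(j)}{j^{2k-1-i}} .$$

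Here $z_1(j)=B(2j)=\frac12-H_j+\frac1{2j}$, and $z_p(j)=\frac12j^{-p}+\sum_{j'>j}j'^{-p}$ for $p\ge2$. Let $\zeta(p,p')=\sum_{j>j'}j^{-p}j'^{-p'}$. Reversing the order of the double sums gives, for $k\ge3$,

$$P_{k00}=w_k+2\sum_{i=1}^k\binom{2k-i}k\zeta_{i+1}\zeta_{2k-1-i}-2\sum_{p=k-1}^{2k-1}\binom{p+1}k\Big[\zeta(p,2k-p)+\tfrac12\zeta_{2k}\Big].$$

Now $\binom{p+1}k=\binom{p-1}k+2\binom{p-1}{k-1}+\binom{p-1}{k-2}$. Euler's decomposition of a product of two zeta values then gives $\sum_p\binom{p+1}k\zeta(p,2k-p)=\zeta_{k+1}\zeta_{k-1}+\zeta_k^2$. Therefore

$$P_{k00}=w_k-2\zeta_k^2-\binom{2k+1}k\zeta_{2k}+2\sum_{i=1}^{k-1}\binom{2k-i}k\zeta_{i+1}\zeta_{2k-1-i}.\tag{31}$$

In particular,

$$P_{300}=20\zeta_5+6\zeta_3^2,\qquad P_{500}=252\zeta_9+112\zeta_3\zeta_7+10\zeta_5^2 .\tag{32}$$

Inserting these expansions in (26) and (28), we arrive at our main result. For every even $n\ge4$,

$$\boxed{\begin{aligned}\mathcal A_n&=-4\,(n-1)!\,\Big(\frac\varepsilon{12}\Big)^n\big[w_{n-1}+\varepsilon\,c_n+O(\varepsilon^2)\big],\\c_n&=\frac{n+9}6\,w_{n-1}+\binom{2n-2}{n-1}Y_n-\frac n{12}\sum_{\substack{1\le k<n\\k\ \rm odd}}w_kw_{n-k}-\frac n9\sum_{k_1+k_2+k_3=n-1}P_{k_1k_2k_3}.\end{aligned}}\tag{33}$$

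The leading term is (2).

For $n=4$ we need two more periods. Complete each graph by joining its four trivalent vertices to a vertex at infinity [18]. This gives the two 4-regular graphs on seven vertices. For $P_{210}$ the complement of the graph is a 7-cycle, and for $P_{111}$ it is a triangle and a square. They are the two primitive five-loop graphs of $\phi^4$ theory, the zigzag and the product graph, with known values [17,19]

$$P_{210}=\tfrac{441}8\zeta_7,\qquad P_{111}=36\zeta_3^2 .$$

The last sum in (33) is then $3P_{300}+6P_{210}+P_{111}=60\zeta_5+54\zeta_3^2+\frac{1323}4\zeta_7$. With $Y_4=\frac54\zeta_6+\frac12\zeta_3^2$, we find

$$\begin{aligned}\mathcal A_4&=-\frac{\varepsilon^4}{864}\Big[20\zeta_5+\varepsilon\Big(\frac{10}3\zeta_5+25\zeta_6-14\zeta_3^2-147\zeta_7\Big)+O(\varepsilon^2)\Big]\\&\approx-0.02400\,\varepsilon^4\,(1-6.73\,\varepsilon).\end{aligned}\tag{34}$$

For $n=6$ the lowest triple supplies more than 99% of the last sum in (33), and $\mathcal A_6\approx-0.0406\,\varepsilon^6(1-29\,\varepsilon)$. At large $n$, the poles (27) make the relative correction behave as $-\frac43\sqrt\pi\,n^{3/2}(9/8)^n\varepsilon$. The one-loop amplitudes (2) are thus accurate only for very small $\varepsilon$, and they should not be used at face value in $d=3$.

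The resummed form is better behaved. Setting $q=iK$ gives

$$\eta_K=\tfrac12\mathcal A_2K^2+2F\Big(\frac{iK\varepsilon}3\Big)+2\varepsilon F_1\Big(\frac{iK\varepsilon}3\Big)+\dots\tag{35}$$

Consider the first Bragg peak, $K=2\pi$, at $\varepsilon=1$. We summed the lowest partial waves by hand and estimated the tails. The four terms of (26) are approximately $0.137$, $0.630$, $-0.034$ and $-0.83$, so that $F_1\approx-0.10$. The non-Gaussian part of $\eta_{2\pi}$ drops from the value $0.569$ of [9] to about $0.38$. This is an extrapolation to $\varepsilon=1$, and we have no bound on its error.

*Conclusion:* We have obtained all higher cumulant amplitudes of the scalar Bragg glass, its multifractal dimensions and the non-Gaussian part of its translational exponent to next-to-leading order in $\varepsilon$. The correction is large for individual cumulants, but moderate after resummation at the first Bragg peak. For real $q$ it reveals a singularity, caused by large droplets, that precedes the one-loop branch point.

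Two questions remain open. One is the behavior of $x_q$ for real $q$ beyond this singularity. The other is the extension to displacements with several components, for which the ordering property (10) is not available.
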